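# Derivative-free Chebyshev cosmography of $f(Q,T)$ gravity with sharp error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cosmography usually reconstructs a gravitational Lagrangian from derivatives of the distance–redshift relation. We show that in $f(Q,T)$ gravity no derivative of the distances is needed. For a given matter history, conserved or not, we find every Lagrangian that produces a given luminosity distance. Its geometric part is the lower envelope of a family of straight lines whose slopes are linear in the distances. The uniform error of the Lagrangian is bounded above and below by constant multiples of the uniform error of the distances, and the constants are sharp for conserved matter. This gives a Chebyshev reconstruction with proven exponential convergence over the whole PANTHEON+SH0ES range, and confidence bands that involve no series truncation. We also identify the parameters that distances cannot measure and show how standard sirens supply them. All results are analytical.

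## I. Introduction

The $\Lambda$CDM model attributes the accelerated expansion seen in Type Ia supernovae [1] to a cosmological constant. The unexplained size of this constant and the tension between determinations of $H_0$ have motivated many modifications of general relativity.

One family describes gravity by the non-metricity scalar $Q$ of a flat, torsion-free connection. Its simplest nonlinear member is $f(Q)$ gravity [2]. Xu et al. [3] added a dependence on the trace $T$ of the energy-momentum tensor. Explicit $f(Q,T)$ Lagrangians have since been built for prescribed backgrounds and ansätze [4], most recently for $f(Q)+\lambda T$ on a $\Lambda$CDM background [5].

Cosmography tries to obtain the Lagrangian from observations. The Taylor series of the luminosity distance has a small radius of convergence [6], which has prompted the use of Chebyshev polynomials [7] and of logarithmic or compressed redshift variables [8]. Mishra, Kavya, Sahoo and Venkatesha [9] brought the Chebyshev method to $f(Q,T)$ gravity. They assumed $f=\gamma(Q)+\eta(T)$ and $T\propto a^{-3}$, expanded to fourth order, and fitted seven parameters to PANTHEON+SH0ES.

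For Lagrangians of one variable, there are also reconstructions by Gaussian processes [10], by neural networks [11], and by exact quadrature [12]. These work with $H(z)$, which is already a derivative of the distance, and often with $H'(z)$ as well. To our knowledge, none of these works bounds the error of the Lagrangian in terms of the error of the distances.

In this work, we obtain such a bound and prove that it is optimal. The main step is an exact formula that expresses the Lagrangian through undifferentiated distances. It needs neither the additive ansatz nor matter conservation. It also covers $f(Q)$ gravity and torsional $f(\mathbb T)$ gravity, whose flat background equations are the special case $f_T=0$.

The article is arranged as follows. Section II reduces the field equations, and Section III examines the usual cosmographic assumptions. Section IV contains the reconstruction, its stability and its convergence. Section V treats supernovae and standard sirens, and Section VI concludes.

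## II. Fundamentals of $f(Q,T)$ theory

In units $8\pi G=c=1$, the action is
$$
S=\int\Big(\tfrac12 f(Q,T)+\mathcal L_m\Big)\sqrt{-g}\,d^4x. \tag{1}
$$
We take a flat FLRW metric with unit lapse in the coincident gauge, so that $Q=6H^2$. Matter is dust with $\mathcal L_m=p$, and $T=-\rho$. The Friedmann equations of [3], which are also those used in [9], then read
$$
f-12H^2f_Q=2W,\qquad 2\frac{d}{dt}(Hf_Q)=W,\qquad W\equiv(1+f_T)\rho. \tag{2}
$$
From here on, a prime denotes $d/dz$ and $\|\cdot\|$ is the supremum norm on a fixed interval $[0,Z]$. We define
$$
D=\frac{d_L}{1+z}=\int_0^z\frac{ds}{H(s)},\qquad P=12Hf_Q,\qquad \kappa=\frac{6W}{1+z}. \tag{3}
$$

We call $D$ *admissible* if it is $C^2$, with $D(0)=0$, $D'>0$ and $D''<0$. The last condition says that $H$ increases with redshift, or $q>-1$. We assume that $\rho$ is positive and $C^1$, with $\rho'>0$. The curve $z\mapsto(6H^2,-\rho)$ is called the *track*, and $f$ is taken to be $C^2$ on the rectangle that it spans.

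Since $d/dt=-(1+z)H\,d/dz$, Eqs. (2) become
$$
f=HP+2W,\qquad P'=-\kappa D'. \tag{4}
$$
Along the track, the chain rule gives $f'=PH'+(1-W/\rho)\rho'$. Equations (4) give $f'=PH'-\kappa+2W'$. Equating the two, we get the balance law
$$
2W'-\kappa=\Big(1-\frac W\rho\Big)\rho'. \tag{5}
$$
This equation is linear in $W$ and does not contain $H$. Let $b$ be the present value of $f_T$. The integrating factor $\sqrt\rho\,(1+z)^{-3}$ yields
$$
W(z)=\frac{(1+z)^3}{\sqrt{\rho(z)}}\left[(1+b)\rho_0^{3/2}+\frac12\int_0^z\frac{\sqrt{\rho}\,\rho'}{(1+s)^3}\,ds\right]. \tag{6}
$$
We assume $b>-1$, so $\kappa$ is positive and $C^1$. The pair $(\rho(z),b)$ will be called the *matter history*. It fixes $\kappa$ whatever the distances are.

## III. Standard cosmographic assumptions

The first usual assumption is $\rho=\rho_0(1+z)^3$, with $\rho_0=3H_0^2\Omega_{m0}$. Equation (6) then forces
$$
f_T=b(1+z)^{-3/2},\qquad \kappa=6\rho_0\big[(1+z)^2+b(1+z)^{1/2}\big] \tag{7}
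$$
on the track, for every $f(Q,T)$. This $\kappa$ is increasing for all $b>-1$.

Reference [9] inserts $T=+\rho$ in Eqs. (2). That choice reverses the sign of the right side of (5) and gives $f_T=b(1+z)^{3/2}$. The reconstruction and the general bounds below carry over with the corresponding $\kappa$, provided it is positive.

The second assumption is that $d_L$ can be replaced by its Taylor polynomial in terms of $H_0,q_0,j_0,s_0$. In [9], this quartic is projected on the Chebyshev polynomials $\mathcal T_0,\dots,\mathcal T_4$. Such a projection returns the same quartic, so it cannot improve convergence.

To see the size of the error, take $\Lambda$CDM with $\Omega_{m0}=0.3$. Then $(q_0,j_0,s_0)=(-0.55,1,-0.35)$, and the quartic is
$$
H_0d_L\simeq z+0.775z^2-0.27375z^3+0.00867z^4. \tag{8}
$$
At $z=2.25$ it gives $H_0D\simeq1.008$. The exact value exceeds $1.20$, as the right-endpoint sum of the decreasing function $H_0/H$ with step $1/4$ shows. The error is therefore larger than $0.19/H_0$. Higher orders do not help, because the branch points at $(1+z)^3=-7/3$ limit the radius of convergence to about $1.2$.

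## IV. Cosmography with Chebyshev polynomials

### A. Construction of the two-variable functional from the distances

We fix a matter history and the constant $P_0=P(0)$. Integrating the second of Eqs. (4) by parts gives
$$
P(z)=P_0-(VD)(z),\qquad (VD)(z)\equiv\kappa(z)D(z)-\int_0^z\kappa'(s)D(s)\,ds. \tag{9}
$$
The derivative now acts on the known function $\kappa$. De Felice, Doll and Mukohyama [13] use an analogous quadrature of $1/H$ for the auxiliary field of a different theory.

Let $U(z)=2W(0)+\int_0^z\kappa\,ds$. Since $H$ and $\rho$ are strictly increasing, we may define two functions of one variable by
$$
\gamma\big(6H(z)^2\big)=HP+U,\qquad \eta\big(-\rho(z)\big)=2W-U. \tag{10}
$$
From $HP'=-\kappa$ we have $(HP+U)'=PH'$, so $\gamma_Q=P/(12H)$. From (5) we have $\eta_T=W/\rho-1$. Hence $\gamma$ and $\eta$ are $C^2$, and $\gamma+\eta=HP+2W$ on the track. Thus $\gamma+\eta$ satisfies (4).

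Now let $f$ be any Lagrangian with the same distances, matter history and $P_0$. Equations (6), (9) and (4) fix its $f_T$, $f_Q$ and $f$ on the track, so these agree with those of $\gamma+\eta$. Conversely, the field equations involve only these three quantities.

Equation (10) still contains $H=1/D'$. To remove it, note that for a constant $h>0$,
$$
\frac{d}{dz}\big[hP(z)+U(z)\big]=\kappa(z)\Big[1-\frac{h}{H(z)}\Big]. \tag{11}
$$
If $H_0\le h\le H(Z)$, the right side is negative before the redshift at which $H=h$ and positive after it. The bracket $hP+U$ has its global minimum at that redshift, and the minimum equals $\gamma(6h^2)$. We have proved the following.

**Reconstruction.** *For an admissible $D$, define*
$$
\boxed{\;\Gamma_D(h)=\inf_{0\le z\le Z}\left\{h\left[P_0-\kappa(z)D(z)+\int_0^z\kappa'D\,ds\right]+U(z)\right\}.\;} \tag{12}
$$
*A Lagrangian produces the distance $d_L=(1+z)D$, with the given matter history and $P_0$, if and only if*
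$$
f(Q,T)=\Gamma_D\big(\sqrt{Q/6}\,\big)+\eta(T)+\Delta(Q,T), \tag{13}
$$
*where $\Delta$ and its gradient vanish on the track.*

Each redshift contributes one straight line in the variable $h$, and $\Gamma_D$ is their lower envelope. Equivalently, $-U$ as a function of $P$ is the Legendre transform of $\gamma$ as a function of $H$.

If $f$ is additive, then so is $\Delta$, and the condition on its gradient forces $\Delta=0$. In general $\Delta$ is invisible to the background. For a smooth track $T=T_{\rm tr}(Q)$, any term $[T-T_{\rm tr}(Q)]^2\Psi(Q,T)$ with smooth $\Psi$ is allowed.

For conserved matter, (7) and (10) give
$$
U=2\rho_0\big[(1+z)^3+2b(1+z)^{3/2}-b\big],\qquad \eta(T)=2b\big(\rho_0-\sqrt{-\rho_0T}\,\big). \tag{14}
$$
The same square root is known from conservative $f(R,T)$ models [14].

As a check, take $3H^2=\rho+\Lambda$, $b=0$ and $P_0=-12H_0$. Then $\kappa=12HH'$, $P=-12H$ and $U=6H^2-2\Lambda$. Formula (12) gives $f=-Q-2\Lambda$, which is general relativity with a cosmological constant.

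### B. Stability of the reconstruction

For exact smooth distances, (12) agrees with the solution of the Friedmann equation by quadrature. Unlike that solution, it makes sense for any bounded measurable estimate $\hat D$, which may be noisy, non-concave or discontinuous. Throughout this subsection the matter history and $P_0$ are fixed.

Substitution and one integration by parts show that the operator $V$ has the inverse
$$
(V^{-1}\phi)(z)=\frac{\phi(z)}{\kappa(z)}+\int_0^z\frac{\kappa'\phi}{\kappa^2}\,ds.
$$
Consequently $K_-\|\delta\|\le\|V\delta\|\le K_+\|\delta\|$ for every bounded measurable $\delta$, where
$$
K_+=\max_z\Big[\kappa+\int_0^z|\kappa'|\,ds\Big],\qquad \frac1{K_-}=\max_z\Big[\frac1\kappa+\int_0^z\frac{|\kappa'|}{\kappa^2}\,ds\Big]. \tag{15}
$$
For increasing $\kappa$, and in particular for conserved matter, these reduce to
$$
K_-=\kappa(0),\qquad K_+=2\kappa(Z)-\kappa(0). \tag{16}
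$$

Two infima differ by at most the uniform distance between the functions being minimized. With $\hat P=P_0-V\hat D$, this gives
$$
|\Gamma_{\hat D}(h)-\Gamma_D(h)|\le h\|\hat P-P\|\le hK_+\|\hat D-D\|. \tag{17}
$$

For the reverse inequality, let $J\subset(0,\infty)$ be a compact interval containing the Hubble rates of all histories being compared. We write $\|\Gamma\|_J=\sup_{h\in J}|\Gamma(h)|/h$. Outside the range of a given history, (12) continues $\gamma$ by a function of the form $A\sqrt Q+B$. No continuation is needed if the histories share $H_0$ and $H(Z)$.

For admissible $D$ we have $\Gamma_D(h)\le hP(z)+U(z)$, with equality at $h=H(z)$. Therefore
$$
P(z)=\max_{h\in J}\frac{\Gamma_D(h)-U(z)}{h}. \tag{18}
$$
For two admissible curves, (18) implies $\|P_1-P_2\|\le\|\Gamma_{D_1}-\Gamma_{D_2}\|_J$, and (17) gives the opposite inequality. This is an instance of the standard isometry property of the Legendre transform [15].

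**Stability.** *Inequality (17) holds for every bounded measurable $\hat D$ and every $h>0$. Any two admissible curves satisfy*
$$
\boxed{\;K_-\|D_1-D_2\|\;\le\;\|\Gamma_{D_1}-\Gamma_{D_2}\|_J\;\le\;K_+\|D_1-D_2\|.\;} \tag{19}
$$

When $\kappa$ is increasing, neither constant can be improved. To see this, let $\delta$ be smooth with $\delta(0)=0$, so that $V\delta=\int_0^z\kappa\,d\delta$. Then $D+\epsilon\delta$ is admissible for small $\epsilon$, and the ratio of the norms in (19) is $\|V\delta\|/\|\delta\|$.

If $\delta$ rises quickly to $1$ and stays there, the ratio approaches $\kappa(0)$. If $\delta$ falls quickly to $-1$ and rises to $+1$ just before $Z$, the ratio approaches $2\kappa(Z)-\kappa(0)$.

Equation (18) also allows a comparison with all other methods. Let $\tilde\Gamma$ be a bounded estimate on $J$, obtained in any way. We set
$$
\tilde P(z)=\sup_{h\in J}\frac{\tilde\Gamma(h)-U(z)}{h},\qquad \tilde D=V^{-1}(P_0-\tilde P).
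$$
Both functions are continuous, and neither depends on the true history. By (18), $\|\tilde P-P\|\le\|\tilde\Gamma-\Gamma_D\|_J$. Combining this with (17) and (15) gives the next statement.

**Optimality.** *For every estimate $\tilde\Gamma$ there is a distance estimate $\tilde D$ such that, for all admissible $D$ with Hubble rate in $J$,*
$$
\|\Gamma_{\tilde D}-\Gamma_D\|_J\le\|\tilde\Gamma-\Gamma_D\|_J,\qquad \|\tilde D-D\|\le\frac{\|\tilde\Gamma-\Gamma_D\|_J}{K_-}. \tag{20}
$$

In this norm, every reconstruction method is therefore matched or improved by an envelope of the form (12). Moreover, under any noise model, the best attainable convergence rate for $\Gamma_D$ is the same as that for the distance itself.

### C. Construction of the luminosity distance and of the Chebyshev series

We expand on the observed interval. Let $L=\ln(1+Z)$ and $x=\ln(1+z)=L(1+\xi)/2$, so that $-1\le\xi\le1$. We write
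$$
\psi\equiv\frac{dD}{dx}=\frac{1+z}{H}=\sum_{k\ge0}c_k\mathcal T_k(\xi),\qquad D_N=\frac L2\sum_{k=0}^{N-1}c_k\int_{-1}^{\xi}\mathcal T_k. \tag{21}
$$
The approximate luminosity distance $(1+z)D_N$ has $N$ coefficients.

Suppose that $\psi$ is analytic, with $|\psi|\le M$, inside the ellipse with foci $\pm1$ and semiaxes $(r\pm r^{-1})/2$, where $r>1$. Bernstein's estimate [16, Theorem 8.1] then gives $|c_k|\le2Mr^{-k}$.

For $k\ge2$, an antiderivative of $\mathcal T_k$ is $\frac12\big[\mathcal T_{k+1}/(k+1)-\mathcal T_{k-1}/(k-1)\big]$. Its modulus is at most $k/(k^2-1)$, and equals $1/(k^2-1)$ at $\xi=-1$. Hence $|\int_{-1}^\xi\mathcal T_k|\le1/(k-1)$. Summing the tail of the series, we find for $N\ge2$
$$
\|D_N-D\|\le\epsilon_N\equiv\frac{LM\,r^{1-N}}{(r-1)(N-1)}. \tag{22}
$$

The constants can be made explicit for a wide class of histories. Consider
$$
H^2=H_0^2\sum_i\Omega_i(1+z)^{n_i},\qquad \Omega_i\ge0,\quad\sum_i\Omega_i=1,\quad 0\le n_i\le3, \tag{23}
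$$
with weight at least $0.2$ on the exponent $3$. The class contains $\Lambda$CDM with $\Omega_{m0}\ge0.2$ and allows any number of effective fluids with constant equations of state between $-1$ and $0$.

For complex $x=x_1+ix_2$ with $|x_2|<\pi/3$,
$$
\mathrm{Re}\big[e^{-3ix_2/2}H^2(x)\big]=H_0^2\sum_i\Omega_ie^{n_ix_1}\cos\big[(n_i-\tfrac32)x_2\big]\ge H^2(x_1)\cos\tfrac{3x_2}{2}>0.
$$
So $\psi$ is analytic in this strip, and $|\psi|\le e^{x_1}/\big[H(x_1)\sqrt{\cos(3x_2/2)}\,\big]$.

We take $L=1.2$, for which $Z\simeq2.32$ exceeds the largest PANTHEON+SH0ES redshift [17], and $r=3.5$. Inside the ellipse, $|x_2|\le0.9643$ and $x_1\ge-0.536$. The following estimates then hold:

- $\sqrt{\cos(3x_2/2)}\ge0.352$.
- For $x_1<0$, $H^2\ge H_0^2e^{3x_1}$, so $H_0e^{x_1}/H\le e^{0.268}<1.308$.
- For $x_1\ge0$, $H^2e^{-2x_1}/H_0^2\ge0.2e^{x_1}+0.8e^{-2x_1}\ge0.6$, so $H_0e^{x_1}/H<1.3$.

We may thus take $M=3.72/H_0$ in (22), and apply (17).

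**Convergence.** *For every history in the class (23), every $N\ge2$, and every $Q$ reached in $0\le z\le e^{1.2}-1$,*
$$
\|D_N-D\|\le\frac{6.25}{H_0}\,\frac{3.5^{-N}}{N-1},\qquad \Big|\Gamma_{D_N}\big(\sqrt{Q/6}\,\big)-\gamma(Q)\Big|\le\frac{6.25K_+}{H_0}\sqrt{\frac Q6}\;\frac{3.5^{-N}}{N-1}. \tag{24}
$$

We can now form the two-variable series sought in [9]. Choose $H_0\le h_1<h_2\le H(Z)$ and map the rectangle $[6h_1^2,6h_2^2]\times[-\rho(Z),-\rho_0]$ linearly onto $[-1,1]^2$. Let $\alpha_{i,j}$ be the Chebyshev coefficients of $\gamma+\eta$.

The mixed coefficients vanish. For $j\ge1$, the $\alpha_{0,j}$ are the coefficients of $\eta$ and do not depend on $D$. For $i\ge1$,
$$
\alpha_{i,0}=\frac2\pi\int_0^\pi\Gamma_D\big(h(\theta)\big)\cos(i\theta)\,d\theta,\qquad h(\theta)^2=\frac{h_2^2+h_1^2}{2}+\frac{h_2^2-h_1^2}{2}\cos\theta. \tag{25}
$$
Finally, $\alpha_{0,0}$ is the sum of the Chebyshev means of $\gamma$ and $\eta$. Using (17) and $\int_0^\pi|\cos i\theta|\,d\theta=2$, the coefficients computed from any estimate $\hat D$ satisfy
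$$
|\hat\alpha_{i,j}-\alpha_{i,j}|\le\frac4\pi h_2K_+\|\hat D-D\|\qquad\text{for all }i,j. \tag{26}
$$
The bound does not grow with the order.

If $H$ and $\rho$ are analytic on $[0,Z]$, the inverse function theorem makes $\gamma$ and $\eta$ analytic, so their Chebyshev tails decay exponentially. The series of degree $N$ computed from $D_N$ has an additional error of at most $\frac4\pi(N+1)h_2K_+\epsilon_N$. It therefore converges to $\gamma+\eta$ uniformly and exponentially on the rectangle.

### D. Cosmographic parameters

The present-day derivatives $\gamma^{(n)}$ and $\eta^{(n)}$ behave differently from the $\alpha_{i,j}$. We take conserved matter and a smooth $D$. We apply $(12HH')^{-1}d/dz$ to $\gamma_Q=P/(12H)$ and use $H'(0)=H_0(1+q_0)$. Together with (14), this gives
$$
\gamma^{(1)}=\frac{P_0}{12H_0},\qquad \gamma^{(2)}=-\frac{1}{12H_0^2}\left[\gamma^{(1)}+\frac{3\Omega_{m0}(1+b)}{2(1+q_0)}\right],\qquad \eta^{(1)}=b,\qquad \eta^{(2)}=\frac{b}{2\rho_0}. \tag{27}
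$$
By the reconstruction of Section IV A, every choice of $\rho_0>0$, $b>-1$ and $P_0$ reproduces the same distances exactly.

Further differentiation shows that, for $n=3,4$, the quantity $\gamma^{(n)}$ is affine in $H^{(n-1)}(0)$. The slope is $\kappa(0)/[12^nH_0^{n+1}H'(0)^n]$, which is nonzero. Hence $\gamma^{(n)}$ is also affine in $D^{(n)}(0)$ with nonzero slope, when the lower derivatives are fixed.

Now add $\lambda z^n\chi(z/\epsilon)$ to $D$, where $\chi$ is smooth, equals $1$ near $0$, and vanishes beyond $1$. The $C^2$ norm of this term is $O(|\lambda|\epsilon^{n-2})$. For any $\lambda$ and small enough $\epsilon$, the new curve is admissible and agrees with $D$ at every redshift of a given finite sample. Yet $D^{(n)}(0)$ has changed by $n!\lambda$.

**Identifiability.** *Even exact distances do not constrain $\Omega_{m0}$, $\gamma^{(1)}$ or $\eta^{(1)}$, and $\eta^{(2)}$ is not an independent parameter. A finite sample of distances leaves each of $\gamma^{(3)}$ and $\gamma^{(4)}$ free to take any real value.*

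These are six of the seven parameters fitted in [9]. Finite intervals for them must come from the truncation, the priors or additional information.

## V. Observational constraints using cosmography

### A. Type Ia supernovae

Let the calibrated distance moduli $\mu_i$ be jointly Gaussian, with mean $5\log_{10}[d_L(z_i)/\mathrm{Mpc}]+25$ and known covariance. With lengths in Mpc, the variables
$$
y_i=\frac{\ln10}{5}(\mu_i-25)-\ln[z_i(1+z_i)]
$$
have means $y(z_i)$, where $y(z)=\ln[D(z)/z]$. This function decreases, because $D/z$ is the running average of $1/H$. Genovese et al. [18] used shape restrictions of this kind to obtain bands for $D$. We give a simple band and transfer it to the Lagrangian.

Divide the sample into nonempty bins $B_j=(\zeta_{j-1},\zeta_j]$, $j=1,\dots,m+1$, with $\zeta_0=0$. Set $Z=\zeta_m$, and assume that $H$ also increases in the last bin. Let $\bar y_j$ be the mean of the $y_i$ in $B_j$, and let $\sigma_j$ be its standard deviation, computed from the full covariance.

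Choose $\tau$ so that a standard normal variable exceeds $\tau$ in modulus with probability $\beta/(m+1)$. By the union bound, with probability at least $1-\beta$, every $\bar y_j$ lies within $\tau\sigma_j$ of its expectation. On this event, the monotonicity of $y$ gives $D_-\le D\le D_+$, where for $z\in B_j$ and $j\le m$,
$$
D_-(z)=z\,e^{\bar y_{j+1}-\tau\sigma_{j+1}},\qquad D_+(z)=\begin{cases}\zeta_1e^{\bar y_1+\tau\sigma_1},&j=1,\\ z\,e^{\bar y_{j-1}+\tau\sigma_{j-1}},&j\ge2,\end{cases} \tag{28}
$$
and $D_\pm(0)=0$. The case $j=1$ uses $D(z)\le D(\zeta_1)$.

For increasing $\kappa$, we define
$$
P_\pm=P_0-\kappa D_\mp+\int_0^z\kappa'D_\pm\,ds,\qquad \Gamma_\pm(h)=\inf_z\,[hP_\pm+U]. \tag{29}
$$
By (9), $P_-\le P\le P_+$ on the same event. By (16), $\|P_+-P_-\|\le K_+\|D_+-D_-\|$.

**Confidence band.** *With probability at least $1-\beta$,*
$$
\Gamma_-(h)\le\gamma(6h^2)\le\Gamma_+(h)\qquad\text{for all } h\in[H_0,H(Z)]. \tag{30}
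$$
*This holds simultaneously for all $P_0$ and all matter histories with increasing $\kappa$. The width of the band is at most $hK_+\|D_+-D_-\|$.*

The statement is valid at finite sample size and for correlated errors. It uses no smoothing kernel, prior or truncation order. If $\kappa$ is not monotone, one applies (17) to $\hat D=(D_++D_-)/2$.

### B. Standard sirens

Gravitational waves can supply the information that distances lack. For additive $f$, their amplitude decays as $1/(a\sqrt{|f_Q|})$ [2, 19]. We assume that $f_Q\neq0$ on the track and that the emission is unmodified. Then
$$
F(z)\equiv f_Q=F(0)\,\big(d_L/d_L^{\rm gw}\big)^2. \tag{31}
$$
The rescaling $f\to\lambda f(Q,T/\lambda)$, $\rho\to\lambda\rho$ preserves (2) and both distances. We use this freedom in the unit of mass to set $F(0)=-1$, the value in general relativity.

For conserved matter, let $I_\nu(z)=\int_0^z(1+s)^\nu\,dD(s)$. Equations (4), (7) and (31) give
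$$
H(z)\big(d_L/d_L^{\rm gw}\big)^2-H_0=\tfrac12\rho_0\big[I_2(z)+b\,I_{1/2}(z)\big]. \tag{32}
$$
At two redshifts $0<z_1<z_2$, this is a linear system for $\rho_0$ and $\rho_0b$. Its determinant is proportional to
$$
\int_0^{z_1}\!dD(s)\int_{z_1}^{z_2}\!dD(\bar s)\,\Big[(1+s)^{1/2}(1+\bar s)^2-(1+s)^2(1+\bar s)^{1/2}\Big]>0.
$$
Given the expansion history, sirens at two redshifts thus fix all the remaining constants. Every further redshift tests the whole conserved class.

If nothing is assumed about the matter history, we proceed as follows. Let $\Phi(u)=\max_z[D(z)-uz]$, and let $z_*(u)$ be a maximizer. For $1/u$ in the range of $H$, we have $H(z_*)=1/u$. Since $d\gamma=F\,dQ$ and $Q=6/u^2$, for $H_0\le h_1<h_2\le H(Z)$ we obtain
$$
\gamma(6h_2^2)-\gamma(6h_1^2)=12\int_{1/h_2}^{1/h_1}F\big(z_*(u)\big)\,\frac{du}{u^3}. \tag{33}
$$

Assume that $F$ is $C^2$, and evaluate (33) with continuous estimates $\hat D$ and $\hat F$. Replacing $\hat F$ by $F$ changes the result by at most $6(h_2^2-h_1^2)\|\hat F-F\|$. For the remaining error, we write
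$$
F(\hat z_*)-F(z_*)=k(u)\,(\hat z_*-z_*),\qquad k(u)=\int_0^1F'\big(\lambda\hat z_*+(1-\lambda)z_*\big)\,d\lambda.
$$
Both maximizers are nonincreasing in $u$. Hence $|k|\le\|F'\|$, and the total variation of $k$ is at most $\int_0^Z|F''|\,dz$.

The functions $\Phi$ and $\hat\Phi$ are convex and Lipschitz, with $\hat z_*-z_*=-d(\hat\Phi-\Phi)/du$ almost everywhere and $|\hat\Phi-\Phi|\le\|\hat D-D\|$. We integrate by parts. The boundary values and the total variation of $k/u^3$ add up to at most $h_2^3\big(2\|F'\|+\int_0^Z|F''|\,dz\big)$.

**Reconstruction with sirens.** *Formula (33) determines $\gamma$ up to an additive constant without knowledge of the matter history. Its error is at most*
$$
6(h_2^2-h_1^2)\|\hat F-F\|+12h_2^3\Big(2\|F'\|+\int_0^Z|F''|\,dz\Big)\|\hat D-D\|. \tag{34}
$$

The matter sector then follows from $P=12HF$ and $\kappa=-HP'$, which give $W$. Equation (5) becomes $\rho'=\rho(2W'-\kappa)/(\rho-W)$, with $\rho_0=W(0)/(1+b)$. For each $b$, its solution is unique as long as $f_T\ne0$, and (10) then gives $\eta$. This last step differentiates the data, and we claim no stability for it.

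### C. Results

Table I evaluates the bounds (24). For the last column we take conserved matter with $\Omega_{m0}=0.3$ and $b=0$. Then $K_+=5.4(2e^{2.4}-1)H_0^2<114H_0^2$, so the error in $\gamma$, divided by $Q$, is at most $19H_0\|D_N-D\|$.

**Table I.** Worst-case truncation errors over the class (23), for $0\le z\le2.32$.

| Coefficients $N$ | Bound on $H_0\Vert D_N-D\Vert$ | Bound on $\vert\delta\gamma\vert/Q$ |
|---|---|---|
| 4 | $1.4\times10^{-2}$ | $2.7\times10^{-1}$ |
| 6 | $6.8\times10^{-4}$ | $1.3\times10^{-2}$ |
| 8 | $4.0\times10^{-5}$ | $7.6\times10^{-4}$ |
| 10 | $2.6\times10^{-6}$ | $4.8\times10^{-5}$ |
| 12 | $1.7\times10^{-7}$ | $3.2\times10^{-6}$ |

The quartic of [9] also has four coefficients. With the exact cosmographic parameters of $\Lambda$CDM, its error in $H_0D$ exceeds $0.19$. The first row is more than thirteen times smaller and holds for the entire class. With eight coefficients, the truncation error of the Lagrangian is below $0.1\%$ of $Q$ over the whole range.

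## VI. Conclusion

We have solved the background reconstruction problem of $f(Q,T)$ gravity for dust. For each matter history, Eqs. (12) and (13) list all Lagrangians that produce a given luminosity distance, and they use no derivative of that distance. The two-sided estimate (19) shows that the geometric part of the Lagrangian can be measured at the same rate as the distance. Equation (20) shows that no other method does better in the same norm.

The Chebyshev series built from this formula converges exponentially, and all its coefficients obey one error bound. In contrast, the third and fourth derivatives of $\gamma$ cannot be bounded by any finite supernova sample without further assumptions. Supernovae give the band (30) for each choice of the matter parameters, and standard sirens can fix those parameters.

The analysis assumes spatial flatness, the coincident gauge, and Hubble rate and density increasing with redshift. It does not address the viability of scalar perturbations. We have not fitted a catalogue, and the numerical evaluation of (28)–(30) for PANTHEON+SH0ES remains to be done.

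## Data availability

No data were generated or analysed. The numbers in Table I are evaluations of analytical bounds.
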